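\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{open}{Open Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\textbf{Proof:}}{$\Box$\medskip}
\newcommand{\fits}{\{-1,1\}}
\newcommand{\maj}[1]{\mathsf{MAJ}_{#1}}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}
\title{Flipping a cosmic coin by majority:\\ Exactly optimal protocols for long blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
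\maketitle

\begin{abstract}
In the coin flipping problem of Mossel and O'Donnell, $k$ parties receive independent $\eps$-corrupted copies of $n$ random bits, and each applies a balanced boolean function to its copy. The goal is to maximize the probability that all outputs agree. Their Conjecture~O asserts that some majority function is always optimal. This was recently confirmed for $k\le9$, where a single bit is best.

We solve the problem exactly in a range where the optimal function uses the whole block. There are absolute constants $\eps_0<1/2$ and $C_0$ such that, if $\eps\ge\eps_0$ and $k\ge C_0/(1-2\eps)$, then for all sufficiently large odd $n$ the unique optimal protocol is the majority of all $n$ bits. For arbitrary $k$ and $\eps$, we show that every balanced function with small influences is either a majority or is strictly worse than one. The proofs use Fourier analysis, lattice Edgeworth expansions and convexity.
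\end{abstract}

\section{Introduction}

A string $x$ of $n$ fair random bits is broadcast to $k$ parties. Each party receives its own copy, in which every bit has been flipped with probability $\eps$, all flips being independent. With no communication, each party must turn its copy into one fair bit. Which rules make it most likely that the $k$ bits are equal?

Mossel and O'Donnell \cite{MO} posed this question. They showed that one bit of the string is best for two or three parties, and that the majority of all bits is best when $n$ is odd and fixed and $k\to\infty$. Their computations found no optimal rule other than a majority. They formulated two opposite conjectures. \emph{Conjecture~O} says that for all $k$, $\eps$ and odd $n$, the best antisymmetric rule is the majority of an odd number of the bits. \emph{Conjecture~M} says that this sometimes fails.

The case of a fixed number of parties and a long block is delicate. By the central limit theorem, all weighted majorities with small weights have the same limiting success probability. The majorities of $n$ and of $n-2$ bits differ by only $O(n^{-2})$. We know of no pair $(k,\eps)$ for which a rule other than a single bit has been shown to be optimal for arbitrarily large $n$. In this paper we give such a result.

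\subsection{Definitions and notation}

We write bits as $\pm1$ and put $\rho=1-2\eps\in(0,1)$.

\begin{definition}\
\begin{itemize}
\item {\bf Noise.} For $0\le r<1$ let $T_rf(x)=\E[f(y)\mid x]$, where $x$ is uniform on $\fits^n$ and, given $x$, the $y_i$ are independent signs with means $rx_i$. Put $T=T_\rho$ and $\sigma_r=\sqrt{1-r^2}$.
\item {\bf Protocols.} A protocol is a $k$-tuple of balanced functions $\fits^n\to\fits$, where $k\ge2$. If all parties use $f$, they agree with probability
\[
\p(f)=\E\,\Phi(Tf),\qquad \Phi(t)=\Big(\frac{1+t}2\Big)^k+\Big(\frac{1-t}2\Big)^k .
\]
Note that $\Phi''>0$ on $[-1,1]$.
\item {\bf Majorities and influences.} A majority is a function $\sgn(\pm y_{i_1}\pm\dots\pm y_{i_m})$ with $m$ odd and distinct indices. We write $\maj m=\sgn(y_1+\dots+y_m)$. The influence $\Inf_i(f)$ is the probability that flipping $y_i$ changes $f$. The vector of degree-one Fourier coefficients $\hat f(i)=\E[fy_i]$ is denoted by $\hat f$.
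\item {\bf Gaussians.} $Z$ is a standard normal variable with distribution function $N$ and density $\phi$, and $Q_r\psi(t)=\E\psi(rt+\sigma_rZ)$. We put
\[
U(t)=2N(\rho t/\sigma_\rho)-1,\qquad \p_\infty=\E\,\Phi(U(Z))=\lim_m\p(\maj m).
\]
\end{itemize}
\end{definition}

We use hypercontractivity freely: $\|T_ru\|_q\le\|u\|_p$ if $r^2\le(p-1)/(q-1)$. So does its consequence, that the $L^p$ norms of a polynomial of bounded degree in independent signs or Gaussians are comparable, go without comment (see \cite{O14}). We write $\sinc t=(\sin t)/t$.

\subsection{Main results}

Our first theorem determines the optimal protocol when the noise is high.

\begin{theorem}\label{thm:main}
There are absolute constants $\rho_0>0$ and $C_0$ with the following property. Let $\rho\le\rho_0$ and $k\ge C_0/\rho$. Then for all $n\ge n_0(k,\eps)$, a protocol is optimal if and only if all parties use the same majority of $m$ bits, where $m$ is the largest odd number not exceeding $n$.
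\end{theorem}

In particular Conjecture~O holds for these parameters, even among all balanced functions. The bound on $k$ has the right order. Indeed, if $\rho\to0$ and $k\rho\to\lambda$, then $2^{k-1}\p(\maj1)\to\cosh\lambda$ and $2^{k-1}\p_\infty\to e^{\lambda^2/\pi}$, and the first limit is the larger one at $\lambda=1$.

The second theorem has no restriction on $k$, $\eps$ or $n$. It says that a counterexample to Conjecture~O must have an influential bit.

\begin{theorem}\label{thm:low}
For all $k$ and $\eps$ there is $\tau>0$ with the following property. If $f:\fits^n\to\fits$ is balanced, has all influences at most $\tau$, and is not a majority, then $\p(f)<\p(\maj m)$ for some odd $m\le n$.
\end{theorem}

Theorem~\ref{thm:main} will follow once influential bits are ruled out, which is done by the following inequality.

\begin{theorem}\label{thm:gauss}
Let $\rho\le\rho_0$ and $k\ge C_0/\rho$. There is $c=c(k,\eps)>0$ such that for every $n$ and every monotone balanced $f$,
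\[
\p(f)\le\p_\infty-c\sum_i\Inf_i(f)^4 .
\]
\end{theorem}

We do not prove Conjecture~O in full. Theorem~\ref{thm:main} needs high noise and a long block, and we obtain no explicit values for $n_0$ or $\tau$.

Section~\ref{sec:fourier} contains estimates for weighted sums of signs. In Section~\ref{sec:perturb} we expand $\p(f)$ around a weighted majority. In Section~\ref{sec:maj} we show that a competitive function has integer weights, compare the possible weights, and prove Theorem~\ref{thm:low}. Theorems~\ref{thm:gauss} and~\ref{thm:main} are proved in Section~\ref{sec:convex}. Section~\ref{sec:open} lists open problems.

\subsection{Related work}

Mossel, O'Donnell, Regev, Steif and Sudakov \cite{MORSS} determined the best success probability up to a factor $k^{o(1)}$. Using the invariance principle \cite{MOO}, Isaksson and Mossel \cite{IM} proved that $\p(f)\le\p_\infty+o(1)$ as the influences tend to zero. Theorem~\ref{thm:low} is an exact form of their result. A single bit was shown to be optimal for $k\le5$ by Yu \cite{Y23}, and for $k\le9$ by Javanmard, Mirrokni and Woodruff \cite{JMW}.

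Section~\ref{sec:convex} follows the plan of Eldan's proof of Borell's theorem \cite{E15}, in which a level-one inequality compares a martingale with that of a half-space. Eldan, Mikulincer and Raghavendra \cite{EMR} brought this method to the cube. What we add is the fourth-order term and its sign. A second-order normal approximation for $\E|a\cdot y|$, related to Lemma~\ref{lem:clt}, appears in \cite{Y26}. The uniform smoothing variable below is the classical continuity correction. Translations of a half-space serve as eigenfunctions in Lemma~\ref{lem:gap}, as they do in second variation arguments such as \cite{BBJ}.

We rely on the following published results.

\begin{fact}\label{fact}\
\begin{enumerate}
\item \cite{MO} In an optimal protocol all parties use the same function, and it becomes monotone after some inputs are negated.
\item \cite[Theorem 1.14, Proposition 1.15]{M10} For a sequence of balanced $f$ whose largest influence tends to $0$, uniformly over $g:\fits^n\to[0,1]$,
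\[
\E[g\,Tf]\le\E\big[U(Z)1_{\{N(Z)>1-\E g\}}\big]+o(1).
\]
\item \cite[Theorem 1.10]{MN} If such a sequence satisfies $\E(Tf)^2\to\E U(Z)^2$, then $f$ is within $o(1)$ in $L^1$ of a function $\sgn(a\cdot y-t)$.
\item \cite{MORS} If $f=\sgn(a\cdot y-t)$ with $\|a\|_2=1$ and $|\E f|\le1/2$, then $\|a\|_\infty\le C\|\hat f\|_\infty$ for an absolute constant $C$.
\end{enumerate}
\end{fact}

\section{Fourier methods}\label{sec:fourier}

For a unit vector $a$ with nonnegative entries put
\[
s(y)=a\cdot y,\quad \ell(y)=\sum a_i^3y_i,\quad K=\sum a_i^4,\quad \delta=\sqrt K,\quad \cE(\xi)=\sum\sin^2(a_i\xi).
\]

\begin{lemma}\label{lem:sine}\
\begin{enumerate}
\item $\sqrt{\cE}$ is subadditive, and $\cE(\xi)\ge\frac23\xi^2$ for $|\xi|\le1/\delta$.
\item For $c>0$ and any interval $I$ of length $1/\delta$, we have $\int_Ie^{-c\cE}\le C(c)$.
\item $\sqrt{\cE(\xi)}\ge c_*|\xi|(\pi^2-\delta^2\xi^2)$ for an absolute constant $c_*>0$.
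\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from $|\sin(t+t')|\le|\sin t|+|\sin t'|$ and $\sin^2t\ge t^2-t^4/3$. If $\xi_0$ minimizes $\cE$ on $I$, then part 1 gives $\cE(\xi)\ge(\xi-\xi_0)^2/6$ on $I$, which proves part 2. For part 3, sum the inequality $\pi^2t^2-t^4\le C|t\sin t|$ over $t=a_i\xi$ and apply Cauchy--Schwarz.
\end{proof}

From here to the end of Section~\ref{sec:maj}, $k$ and $\eps$ are fixed and constants may depend on them. All other objects belong to a sequence, whose index we suppress, along which $\|a\|_\infty\to0$. Then $K\to0$, $\sum a_i^5=o(K)$, $|\ell|\le\delta$, and $\|\ell\|_p=o(\delta)$ for each $p<\infty$.

The sum $s$ may lie close to a lattice. We smooth it at the scale of that lattice.

\begin{definition}
A sequence $\gamma\asymp\delta$ is \emph{admissible} if $\sin(\gamma\xi)\to0$ whenever, along a subsequence, $\xi\asymp1/\delta$ and $\cE(\xi)$ is bounded.
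\end{definition}

If $\gamma$ is admissible, then for every $c>0$
\begin{equation}\label{eq:high}
\int_{|\xi|>1/\delta}|\sinc(\gamma\xi)|\,e^{-c\cE(\xi)}\,\frac{d\xi}{|\xi|}=o(\delta).
\end{equation}
Indeed, by Lemma~\ref{lem:sine} the interval $[j/\delta,(j+1)/\delta]$ contributes at most $C\delta j^{-2}$ times the supremum of $|\sin(\gamma\xi)|e^{-c\cE/2}$ on it. This supremum tends to $0$ for each $j$.

\begin{lemma}\label{lem:gamma}
After passing to a subsequence, there is an admissible $\gamma$ such that either $\gamma=\delta/2$, or $\gamma\le(1+o(1))\delta$ and $\cE(\pi/\gamma)$ is bounded.
\end{lemma}

\begin{proof}
Call $\zeta\ne0$ a resonance if along some subsequence there are $\xi$ with $\delta\xi\to\zeta$ and $\cE(\xi)$ bounded. By Lemma~\ref{lem:sine}(3), $|\zeta|\ge\pi$. If there is no resonance, take $\gamma=\delta/2$.

Otherwise let $\zeta_*$ be the infimum of the positive resonances. Choose a positive resonance $\zeta_1<2\zeta_*$, and pass to a subsequence on which it is realized by points $\xi_1$. If $\zeta$ is a resonance of this subsequence, then by subadditivity each $\zeta-j\zeta_1$, $j\in\mathbb Z$, is a resonance or zero. One of these numbers has modulus at most $\zeta_1/2<\zeta_*$, so $\zeta\in\zeta_1\mathbb Z$. Take $\gamma=\pi/\xi_1$.
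\end{proof}

Let $\gamma$ be admissible, let $V$ be an independent uniform variable on $[-1,1]$, and put $S=s(y)+\gamma V$.

\begin{lemma}\label{lem:clt}
Fix $r<1$ and let $y$ be obtained from $x$ as in $T_r$. There is a function $e(x)=C|\ell(x)|+o(\delta)$ such that for all $x$ and $t$,
\begin{equation}\label{eq:cdf}
\big|\P[S\le t\mid x]-N\big((t-rs(x))/\sigma_r\big)\big|\le e(x).
\end{equation}
Moreover, if $\psi$ is a fixed bounded function and $\psi''$ is a finite measure, then
\begin{equation}\label{eq:edge}
\E\psi(S)=\E\psi(Z)+\frac{\gamma^2}6\int\psi\phi''-\frac K{12}\int\psi\phi^{(4)}+o(K).
\end{equation}
\end{lemma}

\begin{proof}
Given $x$, the characteristic function of $s(y)$ is $\chi_x(\xi)=\prod_j(\cos a_j\xi+irx_j\sin a_j\xi)$, and $|\chi_x|\le e^{-\sigma_r^2\cE/2}$. For $|\xi|\le cK^{-1/4}$ we have $|a_j\xi|\le c$, so
\[
\log\chi_x(\xi)=irs(x)\xi-\sigma_r^2\xi^2/2+O(|\ell(x)||\xi|^3+K\xi^4).
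\]
Together with Lemma~\ref{lem:sine}(1), this shows that on $|\xi|\le1/\delta$ the function $\chi_x(\xi)\sinc(\gamma\xi)$ differs from the Gaussian characteristic function by $O((|\ell|+K)|\xi|e^{-c\xi^2})$. Fourier inversion and (\ref{eq:high}) give (\ref{eq:cdf}).

For $r=0$, expanding one term further gives, on $|\xi|\le1/\delta$,
\[
\chi_x(\xi)\sinc(\gamma\xi)=e^{-\xi^2/2}\big(1-\gamma^2\xi^2/6-K\xi^4/12\big)+o(K)\xi^2e^{-c\xi^2}.
\]
The Fourier transform of $\psi$ is $O(\xi^{-2})$. By (\ref{eq:high}) the frequencies $|\xi|>1/\delta$ contribute $o(K)$, and (\ref{eq:edge}) follows.
\end{proof}

\section{Perturbing a weighted majority}\label{sec:perturb}

We keep the notation of the previous section and put
\[
g=\Phi'\circ U,\qquad H=Q_\rho g .
\]
Both functions are odd, bounded and increasing, and their derivatives are Schwartz functions. Also $H'(0)>0$, so $|H(t)|\asymp\min(|t|,1)$. For a balanced $f$ define
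\[
F=\sgn S,\qquad h=f-F,\qquad \cC=\E\big[|H(S)||h|\big],\qquad \Delta=\cC+K.
\]
Here $h$ is a function of $(y,V)$, and $T_r$ also averages over $V$. Throughout this section we assume that $\cC\to0$.

\begin{lemma}\label{lem:crude}
For each $r<1$ we have $\big\|T_r|h|\big\|_2^2\le C\cC+o(K)$. In particular $\E|h|\le C\sqrt\cC+o(\delta)$.
\end{lemma}

\begin{proof}
Let $p=\P[h\ne0\mid x]$. By (\ref{eq:cdf}), $\P[|S|\le t\mid x]\le Ct+2e$. Hence
\[
\E\big[|H(S)||h|\bigm| x\big]\ge c\int_0^1(p-2e-Ct)_+\,dt\ge c'(p-2e)_+^2 .
\]
Average over $x$ and use $\|e\|_2=o(\delta)$.
\end{proof}

\begin{proposition}\label{prop:expand}
There are constants $b$ and $A>0$, depending only on $k$ and $\eps$, such that
\[
\p(f)=\p_\infty-bK+A\gamma^2-\cC+\tfrac12\E\big[\Phi''(U(s))(Th)^2\big]+o(\Delta).
\]
\end{proposition}

\begin{proof}
By (\ref{eq:cdf}), $TF=U(s)+O(e)$. Since $\E[x_iU(s)]=a_i\E U'(s)+O(a_i^3)$, comparing degree-one coefficients gives
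\begin{equation}\label{eq:chow}
\big\|(\E[Fy_i])_i-\lambda a\big\|_2=o(\delta),\qquad\text{where }\lambda=\E U'(s)/\rho\to\sqrt{2/\pi}.
\end{equation}
We also have $Tf-U(s)=Th+O(e)$. By hypercontractivity and Lemma~\ref{lem:crude}, this function has $L^p$ norm $O(\sqrt\Delta)$ for some $p\in(2,3]$. It is bounded, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
\p(f)=\E\big[\Phi(U(s))-g(s)U(s)\big]+\E\big[f\,T(g(s))\big]+\tfrac12\E\big[\Phi''(U(s))(Th)^2\big]+o(\Delta).
\end{equation}
For smooth $\psi$ we have $\E\psi(s)=\E\psi(S)-\frac{\gamma^2}6\E\psi''(Z)+o(K)$. So by (\ref{eq:edge}) the first term of (\ref{eq:taylor}) is its Gaussian value, plus a constant times $K$, plus $o(K)$.

Given $y$, the third and fourth cumulants of $s(x)$ are constant multiples of $\ell(y)$ and $K$. Expand its characteristic function as in Lemma~\ref{lem:clt}. Since $g'$ is a Schwartz function, we obtain, uniformly in $y$,
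\begin{equation}\label{eq:Tg}
T(g(s))=H(s)+c_3\,\ell\,H_3(s)+c_4K\,H_4(s)+O(\ell^2)+o(K),
\end{equation}
where $H_j=Q_\rho g^{(j)}$ and $c_3,c_4$ are constants. We integrate each term against $f$.

We have $\E\ell^2=o(K)$, and $\E[fH_4(s)]\to\E[\sgn(Z)H_4(Z)]$ because $\E|h|\to0$.

Next, $|\ell|\le T|\ell|/\rho$ by Jensen's inequality, so $\E|h\ell|\le C\|T|h|\|_2\|\ell\|_2=o(\Delta)$. We may therefore replace $f$ by $F$ in $\E[f\ell H_3(s)]$. As $H_3$ is even, the function $\psi(t)=\sgn(t)(H_3(t)-H_3(0))$ has a Lipschitz derivative, and $FH_3(s)=H_3(0)F+\psi(s)+O(\gamma^2)$. Now (\ref{eq:chow}) and $\E[y_i\psi(s)]=a_i\E\psi'(s)+O(a_i^2)$ show that $\E[F\ell H_3(s)]$ is a constant times $K$, plus $o(K)$.

Finally, $H(S)h=-|H(S)||h|$. Averaging over $V$ gives
\[
\E[fH(s)]=\E|H(S)|-\cC-\tfrac{\gamma^2}6\E[\sgn(Z)H''(Z)]+o(K).
\]
Apply (\ref{eq:edge}) to $|H|$. Its second derivative is $\sgn\cdot H''$ plus a mass $2H'(0)$ at the origin. The coefficient of $\gamma^2$ is therefore $A=H'(0)\phi(0)/3$. The constant terms add up to $\p_\infty$, since $\E|H(Z)|=\E[g(Z)U(Z)]$.
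\end{proof}

The quadratic term can be as large as $\cC$, since a rotated half-space is as good as the original. We remove this possibility by the choice of $a$.

\begin{lemma}\label{lem:gap}
If $\hat f$ is a multiple of $a$, then for a constant $c>0$,
\[
\tfrac12\E\big[\Phi''(U(s))(Th)^2\big]\le(1-c)\,\cC+o(\Delta).
\]
\end{lemma}

\begin{proof}
Put $r=\rho^{1/3}$, $\kappa=\rho^{2/3}$ and $v=T_rh$, so that $Th=T_\kappa v$. Let $D_r(t)=\phi(rt/\sigma_r)/\sigma_r$ be the density of $rt+\sigma_rZ$ at $0$. Note that $Q_\kappa D_r=D_\rho$.

\emph{Step 1.} We claim that for every bounded Lipschitz function $W\ge0$,
\begin{equation}\label{eq:bath}
\E[W(s)v^2]\le\frac{4\,Q_r(WD_r)(0)}{H'(0)}\,\cC+o(\Delta).
\end{equation}
Fix a small $\eta>0$ and let $h_0=h1_{\{|S|\le\eta\}}$. Since $\E|h-h_0|\le C\cC/\eta$, we have $\|T_r(h-h_0)\|_2\le\|h-h_0\|_{1+r^2}=o(\sqrt\cC)$.

Given $x$, let $p$ be the larger of the probabilities of $h_0>0$ and $h_0<0$. On each of these events $S$ has a fixed sign. For $t\le\eta$, (\ref{eq:cdf}) gives $\P[0\le\pm S\le t\mid x]\le Dt+2e$, where $D=D_r(s(x))+C\eta$. Hence $p\le D\eta+2e$, and
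\[
T_r|Sh_0|\ge2\int_0^\eta(p-2e-Dt)_+\,dt=(p-2e)_+^2/D .
\]
It follows that $(T_rh_0)^2\le4p^2\le4(1+\eta)D\,T_r|Sh_0|+Ce^2/\eta$. Multiply by $W(s)$, take expectations, and move $T_r$ onto $W(s)D$. By the central limit theorem, $T_r(W(s)D)=Q_r(WD_r)(0)+O(\eta)+o(1)$ where $|S|\le\eta$. On the same set $|S|\le(1+C\eta)|H(S)|/H'(0)$. Letting $\eta\to0$ proves (\ref{eq:bath}).

\emph{Step 2.} For a function $u$ on the cube, let $\iota u$ be its multilinear polynomial evaluated at a standard Gaussian vector $G$. The map $\iota$ is an $L^2$ isometry and takes $T_\kappa$ to the Ornstein--Uhlenbeck operator. If $u$ has degree at most $d$, then
\[
(a\cdot G)\,\iota u-\iota(su)=\sum_ia_i(G_i^2-1)\,\iota\partial_iu .
\]
The summands are orthogonal, so the norm of the sum is at most $\sqrt{2d}\,\|a\|_\infty\|u\|_2$. By iteration, for fixed $d$ and a fixed polynomial $p$,
\begin{equation}\label{eq:comm}
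\big\|p(a\cdot G)\,\iota u-\iota(p(s)u)\big\|_2=o(\|u\|_2).
\end{equation}
Thus $\E[W(s)u^2]=\E[W(a\cdot G)(\iota u)^2]+o(\|u\|_2^2)$ when $W$ is a polynomial. The same holds for bounded continuous $W$: approximate it by a polynomial in Gaussian $L^2$, and use the central limit theorem and $\|u\|_4\le C_d\|u\|_2$. Lemma~\ref{lem:crude}, applied at some $r'\in(r,1)$, shows that the part of $v$ of degree above $d$ has norm $O((r/r')^d\sqrt\Delta)$. Consequently, for $u=v$ and for $u=Th$,
\begin{equation}\label{eq:transfer}
\E[W(s)u^2]=\E[W(a\cdot G)(\iota u)^2]+o(\Delta).
\end{equation}

\emph{Step 3.} Write $\iota v=\sum_dv_d$, where $v_d$ has Hermite degree $d$ in the directions orthogonal to $a$. We claim that $\|v_0\|_2+\|v_1\|_2=o(\sqrt\Delta)$. By the tail bound just used and by (\ref{eq:comm}), it suffices to show that
\[
\E\big[h\,p(s)(\beta\cdot y)^d\big]=o(\sqrt\Delta)
\]
for a fixed polynomial $p$, for $d\in\{0,1\}$, and for unit vectors $\beta\perp a$. We have $\E h=0$. By (\ref{eq:chow}) and the hypothesis on $\hat f$, we also have $\E[h(\beta\cdot y)]=o(\delta)$. So we may assume $p(0)=0$. Then $|p(s)|\le C(|H(S)|+\gamma)(1+|s|)^C$, and H\"older's inequality bounds the expectation by $C(\cC+\gamma\E|h|)^{3/4}=O(\Delta^{3/4})$.

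\emph{Step 4.} Let $\omega=\Phi''\circ U$. Fix $\eta>0$ and put $W=Q_\kappa(\omega(D_\rho+\eta))/(D_r+\eta)$. The Ornstein--Uhlenbeck operator acts on $v_d$ as $\kappa^dQ_\kappa$, with $Q_\kappa$ applied in the variable $a\cdot G$. By Cauchy--Schwarz,
\[
(Q_\kappa v_d)^2\le(D_\rho+\eta)\,Q_\kappa\big(v_d^2/(D_r+\eta)\big),
\]
so $\E[\omega(Q_\kappa v_d)^2]\le\E[Wv_d^2]$. Components with different $d$ are orthogonal under any weight that depends only on $a\cdot G$. Step 3 and (\ref{eq:transfer}) now give
\[
\E[\omega(s)(Th)^2]\le\kappa^4\E[W(s)v^2]+o(\Delta).
\]
Since $g'=2\rho\,\omega D_\rho$ and $H'=\rho Q_\rho g'$, we have
\[
Q_r(WD_r)(0)\le Q_\rho(\omega D_\rho)(0)+C\eta=\frac{H'(0)}{2\rho^2}+C\eta .
\]
By (\ref{eq:bath}), the left side of the lemma is at most $(\kappa^4/\rho^2+C\eta)\cC+o(\Delta)$. As $\kappa^4/\rho^2=\rho^{2/3}<1$, we are done.
\end{proof}

\section{Majorities}\label{sec:maj}

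In this section we prove Theorem~\ref{thm:low}. Put $\mu=b-A$.

\subsection{Integer weights}

Let $w$ be a vector of nonnegative integers with odd sum, and let $f_w=\sgn(w\cdot y)$. Suppose that $m\to\infty$ of the weights equal $1$. Let $J$ index the remaining nonzero weights, and put $D=\sum_{j\in J}w_j^4$.

If $D=O(m)$, take $a=w/\|w\|_2$ and $\gamma=1/\|w\|_2$. Then $\gamma$ is admissible, because $\cE(\xi)\ge m\sin^2(\gamma\xi)$. Also $F=f_w$ almost surely. Proposition~\ref{prop:expand} with $h=0$ gives
\begin{equation}\label{eq:first}
\p(f_w)=\p_\infty-\frac\mu m-\frac{bD}{m^2}+o\Big(\frac1m\Big)\qquad\text{if }D=O(m)\text{ and }\sum_Jw_j^2=o(m).
\end{equation}
We need a finer estimate. In the next lemma $J$ may also contain weights equal to $1$.

\begin{lemma}\label{lem:integer}
There are numbers $R_m$ such that, if $\sum_Jw_j^2=o(m)$, then
\[
\p(f_w)=R_m+\frac1{m^2}\sum_{j\in J}\big(\mu w_j^2-b\,w_j^2(w_j^2-1)\big)+o\Big(\frac{1+D}{m^2}\Big).
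\]
\end{lemma}

\begin{proof}
Let $Y_i\in\fits^k$ list the $k$ copies of the $i$th bit. These vectors are independent, identically distributed, symmetric, and of full support. Let $X$ be the sum of $m$ of them. The lattice Edgeworth expansion \cite[Theorem 22.1]{BR} gives polynomial multiples $p_0,p_1,p_2$ of the limiting Gaussian density such that, for $z\in(m+2\mathbb Z)^k$,
\[
\P[X=z]=\frac{2^k}{m^{k/2}}\Big(\Big(p_0+\frac{p_1}m+\frac{p_2}{m^2}\Big)\Big(\frac z{\sqrt m}\Big)+\frac{o(m^{-2})}{(1+|z|/\sqrt m)^{k+1}}\Big).
\]
The odd orders vanish by symmetry. If $t\in(m+1+2\mathbb Z)^k$, the sum over the orthant $z>-t$ is a midpoint Riemann sum of mesh $2/\sqrt m$. The Euler--Maclaurin formula for such sums has only even powers of the mesh. Hence, uniformly in $t$,
\[
2\P[X+t>0]=\Big(\Gamma_0+\frac{\Gamma_1}m+\frac{\Gamma_2}{m^2}\Big)\Big(\frac t{\sqrt m}\Big)+o(m^{-2}).
\]
Here the $\Gamma_j$ are fixed functions with all derivatives bounded, and $\Gamma_0$ is twice a Gaussian orthant probability. We obtain $\p(f_w)$ by averaging over $t=\sum_Jw_jY_j$. Note that $t/\sqrt m\to0$ in $L^2$.

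If the $Y_j$, $j\in J$, were Gaussian with the same covariance, then $\E\Gamma_0(t/\sqrt m)$ would equal $\Gamma_0(0)$, since the orthant is invariant under scaling. Replace the $Y_j$ by Gaussians one at a time. The first three moments match, so the $j$th replacement changes the expectation by $(b'+o(1))w_j^4/m^2$, uniformly in $j$, for a constant $b'$. Taylor's formula gives $\E\Gamma_1(t/\sqrt m)=\Gamma_1(0)+(c'+o(1))\sum_Jw_j^2/m$ and $\E\Gamma_2(t/\sqrt m)=\Gamma_2(0)+o(1)$. Thus
\[
\p(f_w)=R_m+\frac1{m^2}\sum_J(c'w_j^2-b'w_j^4)+o\Big(\frac{1+D}{m^2}\Big),\qquad R_m=\Gamma_0(0)+\frac{\Gamma_1(0)}m+\frac{\Gamma_2(0)}{m^2}.
\]
It remains to identify the constants. Taking $J$ empty and comparing with (\ref{eq:first}) gives $\Gamma_1(0)=-\mu$. Taking two weights equal to $1$ and comparing with $R_{m+2}$ gives $c'-b'=\mu$. Taking a single weight $w_j\sim m^{1/4}$ and comparing with (\ref{eq:first}) gives $b'=b$.
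\end{proof}

The next lemma shows that small changes to $f_w$ do not help.

\begin{lemma}\label{lem:pin}
Suppose that $D=o(m)$ and $\P[f\ne f_w]=o(m^{-1/2})$. Let $s=w\cdot y/\|w\|_2$ and $\cD=\E[|f-f_w|\min(|s|,1)]$. Then
\[
\p(f)\le\p(f_w)-c\cD+o(D/m^2),
\]
where the last term is zero if $J$ is empty.
\end{lemma}

\begin{proof}
Take $a$ and $\gamma$ as above, so that $|s|\ge\gamma$. Let $h=f-f_w$ and $\alpha=\E|h|=o(\gamma)$. Split $h$ into pieces $h_j$ supported on $2^j\gamma\le|s|<2^{j+1}\gamma$, where the first piece with $2^j\gamma\ge1$ takes all that remains. Then $2^j\gamma\E|h_j|\le2\cD$. By (\ref{eq:cdf}), $T_{\sqrt\rho}|h_j|\le C2^j\gamma$ pointwise. With $p=1+\rho<2$,
\[
\big\|T|h_j|\big\|_2\le\big\|T_{\sqrt\rho}|h_j|\big\|_p\le(C2^j\gamma)^{1-1/p}(\E|h_j|)^{1/p}\le C\sqrt\cD\Big(\frac\alpha{2^j\gamma}\Big)^{1/p-1/2}.
\]
Summing over $j$ gives $\|T|h|\|_2^2=o(\cD)$. Hence $\p(f)\le\p(f_w)+\E[hL]+o(\cD)$, where $L=T\Phi'(Tf_w)$.

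By (\ref{eq:cdf}) and (\ref{eq:Tg}), $L=H(s)+O(T|\ell|)+o(\gamma)$. Write $\ell=\gamma^2s+\ell'$, where $\ell'=\gamma^3\sum_J(w_j^3-w_j)y_j$. Then $\|\ell'\|_2^2=o(D/m^2)$. Since $\gamma\le|s|\le1/\gamma$, both $\gamma^2T|s|\le\gamma^2(|s|+1)$ and the term $o(\gamma)$ are $o(\min(|s|,1))$. As $hH(s)=-|h||H(s)|$, we conclude that
\[
\E[hL]\le-c\cD+C\big\|T|h|\big\|_2\|\ell'\|_2\le-c\cD+o(\cD)+\|\ell'\|_2^2 .
\]
This proves the lemma.
\end{proof}

\subsection{Rounding the weights}

\begin{lemma}\label{lem:round}
In the setting of Section~\ref{sec:perturb}, suppose that $\cC=o(K)$, that $\gamma\sim\delta$, and that $\cE(\pi/\gamma)$ is bounded. Then there is a vector $w$ of nonnegative integers with odd sum such that
\[
m=\#\{i:w_i=1\}\sim1/K,\qquad\sum_{w_j\ge2}w_j^4=o(m),\qquad\P[f\ne f_w]=o(m^{-1/2}).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:crude} gives $\E|h|=o(\delta)$. The average of $|h|$ over $V$ is at least $(1-|s|/\gamma)_+$. Writing this function as a Fourier integral, we get
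\begin{equation}\label{eq:fejer}
\int\sinc^2(\gamma\xi/2)\,\chi(\xi)\,d\xi=o(1),\qquad\chi(\xi)=\prod_i\cos(a_i\xi).
\end{equation}
By Lemma~\ref{lem:sine}(2), the range $|\xi|>R/\delta$ contributes $O(1/R)$. In the remaining range write $\xi=j\pi/\gamma+\xi'$ with $|\xi'|\le\pi/(2\gamma)$. Parts 1 and 3 of that lemma give $\sqrt{\cE(\xi)}\ge c|\xi'|-O_R(1)$. So, up to an arbitrarily small error, the integral comes from finitely many windows of bounded length centered at the points $j\pi/\gamma$.

The window at $0$ contributes $\sqrt{2\pi}$, up to the same error. If $\chi$ vanishes somewhere in a window, then one factor is $O(\|a\|_\infty)$ throughout it. Otherwise $(\log|\chi|)''\le-1$ there. In both cases the integral of $|\chi|$ over the window is at most $\sqrt{2\pi}\max|\chi|+o(1)$. The limiting weights $\sinc^2(j\pi/2)$ vanish for even $j\ne0$, and they sum to $1$ over odd $j$. Therefore (\ref{eq:fejer}) forces the existence of points $\xi_*\sim\pi/\gamma$ with $\chi(\xi_*)\to-1$.

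Write $a_i\xi_*/\pi=w_i+\theta_i$, where $w_i$ is the nearest integer. Then $\|\theta\|_2\to0$ and $\sum w_i$ is eventually odd. Both $\sum w_i^2$ and $\sum w_i^4$ are asymptotic to $1/K$, which gives the first two assertions.

For the third, $\P[f\ne\sgn s]\le\E|h|=o(\delta)$. Also $(\theta\cdot y)^2\le\rho^{-2}T((\theta\cdot x)^2)$, so
\[
\P[\sgn s\ne f_w]\le\E\frac{(\theta\cdot y)^2}{(w\cdot y)^2}\le\rho^{-2}\,\E\big[(\theta\cdot x)^2\,T\big((w\cdot y)^{-2}\big)\big]\le\frac{C\|\theta\|_2^2}{\sqrt m}.
\]
The last step holds because $w\cdot y$ is odd and, given $x$, its atoms have mass $O(m^{-1/2})$.
\end{proof}

\begin{proof} [of Theorem~\ref{thm:low}]
Suppose that the theorem fails. Then there is a sequence of balanced functions $f$, none a majority, whose largest influence tends to $0$ and which satisfy $\p(f)\ge\p(\maj m)$ for all odd $m\le n$. Necessarily $n\to\infty$. By (\ref{eq:first}),
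\begin{equation}\label{eq:lower}
\p(f)\ge\p_\infty-\mu/n+o(1/n).
\end{equation}

Fact~\ref{fact}(2) with $g=1_{\{Tf>t\}}$ gives $\E(Tf-t)_+\le\E(U(Z)-t)_++o(1)$. Hence $\E\Psi(Tf)\le\E\Psi(U(Z))+o(1)$ for every smooth convex $\Psi$ on $[-1,1]$. Taking $\Psi=\Phi$ shows that $\p(f)\to\p_\infty$. It follows that $\mu\ge0$, since otherwise some fixed majority would beat $\p_\infty$. Taking $\Psi=t^2$ and $\Psi=\Phi-ct^2$ shows that $\E(Tf)^2\to\E U(Z)^2$. By Fact~\ref{fact}(3) and (4), $f$ is within $o(1)$ of a threshold function whose normalized weights tend to $0$. The central limit theorem then gives $\|\hat f\|_2\ge\sqrt{2/\pi}-o(1)$.

Negate inputs so that $\hat f\ge0$, and put $a=\hat f/\|\hat f\|_2$. Then $\|a\|_\infty\to0$. Choose $\gamma$ by Lemma~\ref{lem:gamma}. We have $\cC\le C\E|Sh|=C(\E|S|-\|\hat f\|_2)\to0$, so Proposition~\ref{prop:expand} and Lemma~\ref{lem:gap} apply. They give
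\[
\p(f)\le\p_\infty-\mu K-A(K-\gamma^2)-c\,\cC+o(\cC+K).
\]
Compare this with (\ref{eq:lower}), using $K\ge1/n$ and $\gamma^2\le(1+o(1))K$. We find that $\cC=o(K)$ and $\gamma^2\sim K$. In particular the second case of Lemma~\ref{lem:gamma} holds, and Lemma~\ref{lem:round} provides integer weights $w$. Let $J=\{j:w_j\ge2\}$.

If $J$ is empty along a subsequence, then $f_w$ is a majority and $f\ne f_w$. Lemma~\ref{lem:pin} gives $\p(f)<\p(f_w)$, a contradiction.

Otherwise $m+1\le n$. Let $m'$ be the odd one of $m$ and $m+1$. Since $\mu\ge0$, Lemma~\ref{lem:integer} gives $\p(\maj{m'})\ge R_m-o(m^{-2})$. Since $0\le\mu<b$, every $w_j\ge2$ satisfies $\mu w_j^2-bw_j^2(w_j^2-1)\le-bw_j^4/2$. By Lemmas~\ref{lem:integer} and~\ref{lem:pin},
\[
\p(f)\le R_m-(b/2-o(1))D/m^2<\p(\maj{m'}),
\]
which is again a contradiction.
\end{proof}

\section{Convexity and influential bits}\label{sec:convex}

We now prove Theorem~\ref{thm:gauss} by raising the correlation $r$ from $0$ to $\rho$. In this section functions take values in $\{0,1\}$, constants are absolute, and $r\le\rho\le\rho_0$ is small.

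\subsection{A level-one inequality}

Fix $x$, and let $\zeta_i=(y_i-rx_i)/\sigma_r$. Given $x$, these variables are independent, with mean $0$, variance $1$ and third moment $\varsigma_i=-2rx_i/\sigma_r$. In this subsection all expectations are conditional on $x$.

\begin{lemma}\label{lem:vertex}
Suppose that $\E f=N(v)$ and $w_i=\E[f\zeta_i]/\phi(v)\ge0$. Then $(1+|v|)w_i\le C$ and $\sum w_i^2\le C$. There are constants $c_0,C_1>0$ such that, whenever $0\le\lambda_i\le w_i$,
\begin{equation}\label{eq:vertex}
\sum_i\Big(2\lambda_iw_i-\lambda_i^2+\frac v3\,\varsigma_i\lambda_i^3+(c_0v^2-C_1)\lambda_i^4\Big)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $(f,\zeta)$ by $(1-f,-\zeta)$ if necessary, assume that $v=-t\le0$. Put $q=N(-t)$, so that $\phi(t)\asymp(1+t)q$. The first bound follows from $|\zeta_i|\le2$. The second follows from Hoeffding's inequality, which gives $\E[f\,a\cdot\zeta]\le Cq\sqrt{\log(1/q)}$ for unit vectors $a$.

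Let $W=\|\lambda\|_2\le C$. By these two bounds, (\ref{eq:vertex}) holds if $W$ is below a small constant $W_0$. So assume $W\ge W_0$. Put $a=\lambda/W$, $S=a\cdot\zeta$, $K=\sum a_i^4$ and $\kappa=\sum\varsigma_ia_i^3$. Then $(1+t)\|a\|_\infty\le C$, $t^2K\le C$ and $|\kappa|\le3r\sqrt K$. We will prove that
\begin{equation}\label{eq:R}
R:=\E[Sf]/\phi(t)\le1+t\kappa/6+(C-ct^2)K .
\end{equation}
This suffices. Indeed $\sum\lambda_iw_i=RW$, so the left side of (\ref{eq:vertex}) exceeds $1$ by at most
\[
-(W-1)^2+\tfrac t3\kappa W(1-W^2)+2W(C-ct^2)K+(c_0t^2-C_1)W^4K .
\]
The second term is at most $(W-1)^2+Cr^2t^2K$. The total is thus nonpositive if $r$ and $c_0$ are small and $C_1$ is large.

To prove (\ref{eq:R}) we use the bound $\E[Sf]\le\tau q+\E(S-\tau)_+$, which holds for every $\tau$. Let $I(\tau)=\E(Z-\tau)_+=\phi(\tau)-\tau N(-\tau)$, and write $\E e^{zS}=e^{z^2/2+B(z)}$. For $\theta>0$,
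\begin{equation}\label{eq:laplace}
\E(S-\tau)_+=\frac1{2\pi}\int\frac{e^{-\tau z}\,\E e^{zS}}{z^2}\,d\xi,\qquad z=\theta+i\xi .
\end{equation}
Suppose that $\theta\|a\|_\infty\le C$. After tilting by $e^{\theta S}$, both values of each $\zeta_i$ have probability bounded below. Hence $|\E e^{zS}|\le e^{-c\cE(\xi/\sigma_r)}\E e^{\theta S}$. By Lemma~\ref{lem:sine}, the range $|\xi|>cK^{-1/4}$ contributes $O(Ke^{-\tau\theta}\E e^{\theta S})$ to (\ref{eq:laplace}). In the remaining range $|\E e^{zS}|\le e^{-c\xi^2}\E e^{\theta S}$, and
\[
B(z)=\kappa z^3/6+O(K|z|^4),\qquad B'(z)=\kappa z^2/2+O(K|z|^3).
\]

For $t$ bounded take $\theta=1$ and $\tau=t$. Expanding $e^{B(z)}$ gives $\E(S-t)_+=I(t)+\kappa t\phi(t)/6+O(K)$, which proves (\ref{eq:R}) in this case.

Now let $t$ be large, let $\tau\in[t/2,2t]$, and take $\theta=\tau$. We have $I(\tau)\asymp\phi(\tau)/\tau^2$. The function $\Xi(\tau)=\tau\phi(\tau)/I(\tau)$ satisfies $\Xi=\tau^3+O(\tau)$ and $\Xi'=O(\tau^2)$. On bounded intervals $\log\cosh z\le z^2/2-cz^4$. By continuity in $r$, it follows that $B(\tau)\le\kappa\tau^3/6-2c_1\tau^4K$ for some $c_1>0$. We claim that
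\begin{equation}\label{eq:tail}
\E(S-\tau)_+\le I(\tau)\exp\big(\kappa\Xi(\tau)/6-c_1\tau^4K\big).
\end{equation}
Let $\eta$ be a small constant. If $\tau^2K<\eta$, insert $B(z)-B(\tau)=\kappa(z^3-\tau^3)/6+O(K|\xi||z|^3)$ in (\ref{eq:laplace}) and expand the exponential. This gives
\[
\E(S-\tau)_+=I(\tau)e^{B(\tau)}\Big(1+\frac\kappa6\big(\Xi(\tau)-\tau^3\big)+O(\tau^3K+\kappa^2\tau^4+\tau^6K^2)\Big).
\]
The error term is $O(1/\tau+r^2+\eta)\tau^4K$, so (\ref{eq:tail}) holds. If $\tau^2K\ge\eta$, use instead
\[
\E(S-\tau)_+\le\tau^{-1}\E e^{\tau(S-\tau)}\le C\tau I(\tau)e^{B(\tau)}.
\]
Here $\kappa(\Xi-\tau^3)=O(1)$, and the factor $C\tau$ is absorbed because $\tau^4K\ge\eta\tau^2$. This proves (\ref{eq:tail}).

Finally put $\Theta=t\kappa/6-ct^2K$ with $c$ small, and take $\tau=t+\Theta\phi(t)/q\in[t/2,2t]$. As $I$ is log-concave and $I'(t)=-q$, we have $\log I(\tau)\le\log I(t)-\Theta\phi(t)/I(t)$. So (\ref{eq:tail}) yields
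\[
\log\frac{\E(S-\tau)_+}{I(t)}\le\frac\kappa6\big(\Xi(\tau)-\Xi(t)\big)+Cct^4K-c_1\tau^4K .
\]
The first term is $O(rt^4K)$, so the right side is nonpositive. Hence $\E[Sf]\le\tau q+I(t)=\phi(t)(1+\Theta)$, which gives (\ref{eq:R}).
\end{proof}

\subsection{Interpolating the correlation}

Let $\nu=(\rho^2-r^2)/(1-r^2)$. Define $\Psi_r:(0,1)\to(0,1)$ by
\[
\Psi_r(N(v))=\P[Z_1,\dots,Z_k\le v],
\]
where the $Z_j$ are standard normal with pairwise correlation $\nu$. Then $\Psi_\rho(u)=u^k$ and $2\Psi_0(1/2)=\p_\infty$. Equivalently, $\Psi_r(u)=\E[u_\rho^k\mid u_r=u]$ for the martingale $u_r=N(B_{r^2}/\sigma_r)$, where $B$ is a Brownian motion. With $\omega_r=\Psi_r''$ and $u=N(v)$, It\^o's formula gives
\begin{equation}\label{eq:pde}
\partial_r\Psi_r(u)=-r\,\omega_r(u)\,\phi(v)^2/\sigma_r^2 .
\end{equation}
Differentiating twice, that is, conditioning on $Z_1=Z_2=v$, we find
\begin{equation}\label{eq:omega}
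\omega_r(N(v))=k(k-1)\sqrt{\tfrac{1-\nu}{1+\nu}}\;e^{\beta_rv^2}\,\Omega(\alpha_rv,\beta_r),\qquad\Omega(y,\beta)=\E\,N(y+\sqrt\beta Z)^{k-2},
\end{equation}
where $\alpha_r=\sqrt{1-\nu}/(1+\nu)$ and $\beta_r=\nu/(1+\nu)\le\rho^2$. Let $L=\partial_y\log\Omega>0$, and put $L_r=L(0,\beta_r)$. Primes on $\Omega$ and $L$ denote derivatives in $y$.

\begin{lemma}\label{lem:omega}
For $k$ large and $\beta\le\rho^2$ we have $0\le-L'\le C(1+|y|)L$. Moreover,
\[
\frac{d^2}{du^2}\sqrt{\omega_r(u)}\ge-\frac{Cv^2}{\phi(v)^2}\sqrt{\omega_r(u)}.
\]
\end{lemma}

\begin{proof}
The function $\Omega$ is a Gaussian convolution of a log-concave function, so $0\le-L'\le1/\beta$. The function $P=N^{k-2}$ satisfies $P''=\frac{k-3}{k-2}P'^2/P-yP'$. Cauchy--Schwarz and Gaussian integration by parts give $(1+\beta)\Omega''\ge\frac{k-3}{k-2}\Omega'^2/\Omega-y\Omega'$. Hence
\begin{equation}\label{eq:riccati}
-L'\le\Big(\beta+\frac1{k-2}\Big)L^2+|y|L .
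\end{equation}
Since $P$ increases and $\phi/N$ decreases, $L\le(k-2)\E(\phi/N)(y+\sqrt\beta Z)\le Ck(1+|y|)$. The first assertion now follows from $\min(\beta L^2,1/\beta)\le L$.

Let $l(v)=\log\omega_r(N(v))$, so that $l'=\alpha_rL+2\beta_rv$. The coefficient of $L^2$ in (\ref{eq:riccati}) is at most $1/8$. Therefore
\[
l''+vl'\ge-(\alpha_rL)^2/8-2|v|\alpha_rL\ge-l'^2/2-Cv^2 .
\]
The second derivative of $\sqrt{\omega_r}$ in $u$ equals $\sqrt{\omega_r}\,(l''+vl'+l'^2/2)/(2\phi^2)$, which gives the second assertion.
\end{proof}

Let $f$ be monotone and balanced. Put $u=T_rf=N(v)$ and $d_i=T_r\partial_if\ge0$, where $\partial_if$ is half the difference of the two values of $f$ along direction $i$. Define
\[
G(r)=\E\big[\Psi_r(u)+\Psi_r(1-u)\big],\qquad X(r)=\sum_i\E\big[(\omega_r(u)+\omega_r(1-u))\,d_i^4\big].
\]
Thus $G(0)=\p_\infty$ and $G(\rho)=\p(f)$.

\begin{proposition}\label{prop:flow}
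There are constants $C,c,M_0$ such that $G'(r)\le CrX(r)$ for all $r\le\rho$, and $G'(r)\le-crX(r)$ whenever $rL_r\ge M_0$.
\end{proposition}

\begin{proof}
It is enough to treat $\E\Psi_r(u)$, since the other half is the same expression for the function $1-f(-y)$. Write $\omega=\omega_r$. Along an edge in direction $i$, the value $d=d_i$ is constant and $u$ takes two values $u_\pm$ with $u_+-u_-=2rd$. Let $\bar\omega$ be the mean of $\omega$ over $[u_-,u_+]$. Since $\partial_ru=\sum x_id_i$, (\ref{eq:pde}) gives
\[
\frac d{dr}\E\Psi_r(u)=r\sum_i\E[d_i^2\,\bar\omega]-r\,\E\big[\omega(u)\phi(v)^2/\sigma_r^2\big].
\]
Apply Lemma~\ref{lem:vertex} at each $x$. There $w_i=\sigma_rd_i/\phi(v)$, and we take $\lambda_i=\min(w_i,w_0)$, where $C_1w_0^2=1/2$. On a given edge with $d>0$, regard $w$ and $\lambda$ as functions of $u\in[u_-,u_+]$, and put
\[
\mathfrak n=\frac{2\lambda w-\lambda^2+(c_0v^2-C_1)\lambda^4}{w^2},\qquad\vartheta=\frac{v\lambda^3}{w^2}.
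\]
Subscripts $\pm$ denote values at $u_\pm$. Averaging (\ref{eq:vertex}) over the two ends of each edge, we obtain $\frac d{dr}\E\Psi_r(u)\le-r\sum_i\E[d_i^2\Gamma]$, where
\[
\Gamma=\frac{\omega_+\mathfrak n_++\omega_-\mathfrak n_-}2-\frac r{3\sigma_r}(\omega_+\vartheta_+-\omega_-\vartheta_-)-\bar\omega .
\]

Let $\theta=1+|v|$. Since $\theta w\le C$, both $\theta$ and $w$ vary by bounded factors along the edge, and $v_+-v_-\asymp rw$. Put $\omega_*=\max\omega_\pm$ and $j=|\omega_+-\omega_-|/\omega_*$. We have $|\vartheta|\le\theta w$ and $|\vartheta_+-\vartheta_-|\le Cr\theta^2w^2$. So the middle term of $\Gamma$ is $O(r\omega_*(j^2+\theta^2w^2))$. By Lemma~\ref{lem:omega}, $\sqrt\omega$ exceeds its chord over $[u_-,u_+]$ by at most $Cr^2\theta^2w^2\sqrt{\omega_*}$. The mean square of the chord is $\frac12(\omega_++\omega_-)-\frac16(\sqrt{\omega_+}-\sqrt{\omega_-})^2$. Together these estimates give
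\begin{equation}\label{eq:Gamma}
\Gamma\ge\frac{\omega_+(\mathfrak n_+-1)+\omega_-(\mathfrak n_--1)}2+\omega_*\Big(\frac{j^2}{48}-Cr\theta^2w^2\Big).
\end{equation}

If $|v|$ exceeds a large constant $v_0$ along the whole edge, then $\lambda=w$ and $\mathfrak n\ge1+c_0v^2w^2/2$. In this case $\Gamma\ge c\omega_*w^2$.

Otherwise $|v|\le v_0+1$ along the edge. Then $\mathfrak n\ge\max(1-Cw^2,c_2)$ for a constant $c_2>0$, and (\ref{eq:Gamma}) gives $\Gamma\ge\omega_*(j^2/48-Cw^2)$. As $w\asymp d$ here, the first assertion follows.

Suppose in addition that $rL_r\ge M_0$. By Lemma~\ref{lem:omega} and (\ref{eq:omega}), the derivative of $\log\omega$ in $v$ is at least $cM_0/r$ along the edge. Hence $j\ge1-e^{-cM_0w}$ and $\bar\omega\le C\omega_*/(M_0w)$. Fix a large constant $J_0$. If $M_0w>J_0$, the definition of $\Gamma$ gives
\[
\Gamma\ge\omega_*(c_2/2-Cr-C/J_0)\ge c\omega_*w^2 .
\]
If $M_0w\le J_0$, then $j\ge cM_0w/J_0$, so $\Gamma\ge\omega_*w^2$ once $M_0$ is large compared with $J_0$. Since always $w\ge d$, the second assertion follows.
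\end{proof}

\subsection{Small correlations}

Proposition~\ref{prop:flow} allows $G$ to increase for very small $r$. We show that this is repaid soon afterwards.

\medskip
\begin{proof} [of Theorem~\ref{thm:gauss}]
Let $M\ge24M_0$ be a large constant, and take $C_0=3M$. Then $\rho L_\rho=\rho(k-2)\sqrt{2/\pi}>M$. Let $r_1$ be the largest $r\le\rho$ with $rL_r=M$, and put $\Lambda=M/r_1\ge M/\rho$. Below, $o(1)$ refers to $\rho\to0$ with $M$ fixed, uniformly in $k$, $n$ and $f$.

Write $r=t/\Lambda$ with $0\le t\le M$. By Lemma~\ref{lem:omega}, the ratio $\Omega(z/\Lambda,\beta_{r_1})/\Omega(0,\beta_{r_1})$ is at most $e^z$ and tends to $e^z$ locally uniformly. We obtain $\Omega(\cdot,\beta_r)$ from $\Omega(\cdot,\beta_{r_1})$ by convolving with a Gaussian of variance $\beta_r-\beta_{r_1}=(1+o(1))(M^2-t^2)/\Lambda^2$. Put $\omega^\circ=\omega_0(1/2)$. Dominated convergence gives, locally uniformly in $z$,
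\begin{equation}\label{eq:scale}
\frac{\omega_r(N(z/\Lambda))}{\omega^\circ}\to e^{z-t^2/2},\qquad\frac{\Lambda^2\,\Psi_r(N(z/\Lambda))}{\phi(0)^2\,\omega^\circ}\to e^{z-t^2/2}.
\end{equation}
The second limit comes from integrating the first twice, using $\Psi_r(0)=\Psi_r'(0)=0$ and the bound $\omega_r(N(v))\le C_M\omega^\circ e^{\alpha_r\Lambda v+\rho^2v^2}$. Both ratios are at most $C_Me^{|z|+\rho^2z^2/\Lambda^2}$. By log-concavity, $L_r=(1+o(1))\Lambda$ for $r\le r_1$. So the second bound of Proposition~\ref{prop:flow} applies on all of $[r_0,\rho]$, where $r_0=2M_0/\Lambda$.

By Lemma~\ref{lem:vertex}, the squared increments of $v$ along the edges at any vertex sum to $O(r^2)$. The logarithmic Sobolev inequality on the cube, together with $\E N(v)=1/2$, shows that $v/r$ is subgaussian with an absolute constant. Let $p=\hat f/\phi(0)$. Since $\|u-\frac12-r\hat f\cdot x\|_2\le r^2$, we have $\Lambda v-t\,p\cdot x\to0$ in probability. Put
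\[
Y=\frac{\omega_r(u)+\omega_r(1-u)}{2\omega^\circ},\qquad Y_0=e^{-t^2/2}\cosh(t\,p\cdot x),\qquad\Pi(t)=\E Y_0=e^{-t^2/2}\prod_i\cosh(tp_i).
\]
Then (\ref{eq:scale}) gives $\|Y-Y_0\|_q=o(1)$ for each $q<\infty$, and $G(r)=(\Pi(t)+o(1))G(0)$. Also $Y\ge c_M>0$, because $\omega_r$ increases on $[1/2,1)$.

If $\Pi(M)\le1/2$, then $\p(f)\le G(r_1)\le\frac23\p_\infty$. This is enough, as $\sum\Inf_i(f)^4\le1$ for monotone $f$. So assume that $\Pi(M)>1/2$. Since $t^{-2}\log\Pi(t)$ is nonincreasing, $\Pi(t)\ge1/2$ for all $t\le M$. Let $E_i=\|T_{r_1/4}\partial_if\|_2^4\ge\hat f(i)^4$.

For $r\le r_0$, hypercontractivity gives
\begin{equation}\label{eq:loss}
\E[Yd_i^4]\le\|Y\|_2\|d_i\|_8^4\le C\|T_{3r_0}\partial_if\|_2^4\le CE_i,
\end{equation}
where $C$ does not depend on $M$.

Now let $r_1/2\le r\le r_1$. Let $\E_\pm$ denote expectation under the product measures with mean vectors $\pm m$, where $m_j=\tanh(tp_j)$. The average of their densities is $Y_0/\Pi(t)$. By Cauchy--Schwarz,
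\[
\E[Yd_i^4]\ge\frac{(\E[Y_0d_i^2])^2}{\E[Y_0^2/Y]}\ge\frac13\Big(\frac{\E_+d_i^2+\E_-d_i^2}2\Big)^2 .
\]
At most $CM^2$ of the $m_j$ exceed $1/2$, and flipping one bit changes $d_i$ by a factor $1+O(r)$. At the cost of a factor $1+o(1)$ we may therefore replace these $m_j$ by $0$. Generate the biased string from a uniform string $x$, with independent bits of conditional means $x_j/2\pm m_j$. Let $P$ be the multilinear extension of $\partial_if\ge0$. Jensen's inequality gives $\E_\pm d_i^2\ge\E P(rx/2\pm rm)^2$. Applying the arithmetic-geometric mean inequality to the two product densities, we get
\[
\frac{P(rx/2+rm)+P(rx/2-rm)}2\ge P(rx/2)\prod_j(1-4r^2m_j^2)^{1/2}=(1-o(1))\,T_{r/2}\partial_if(x).
\]
Hence $\E[Yd_i^4]\ge E_i/4$ for these $r$.

Integrating Proposition~\ref{prop:flow} with this bound and (\ref{eq:loss}), we obtain
\[
\p(f)-\p_\infty\le G(r_1)-G(0)\le\frac{\omega^\circ}{\Lambda^2}\,(CM_0^2-cM^2)\sum_iE_i ,
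\]
where $C$ and $c$ do not depend on $M$. Choose $M$ large, and then $\rho_0$ small. Since $\Inf_i(f)=2\hat f(i)$, the theorem follows.
\end{proof}

\begin{proof} [of Theorem~\ref{thm:main}]
By Fact~\ref{fact}(1), we may assume that in an optimal protocol all parties use the same monotone function $f$. By (\ref{eq:first}), $\p(f)\ge\p_\infty-O(1/n)$. Theorem~\ref{thm:gauss} shows that the influences of $f$ tend to $0$ as $n\to\infty$. By Theorem~\ref{thm:low}, for large $n$ the function $f$ is a majority of $m$ bits, and $m\to\infty$.

The sum of the fourth powers of the influences of $\maj m$ has order $1/m$. So Theorem~\ref{thm:gauss} and (\ref{eq:first}) give $\mu>0$. By Lemma~\ref{lem:integer},
\[
\p(\maj{m+2})-\p(\maj m)=(2\mu+o(1))/m^2>0
\]
for large odd $m$. Thus $m$ is the largest odd number not exceeding $n$. Conversely, all majorities of that many bits have the same success probability.
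\end{proof}

\section{Open problems}\label{sec:open}

High noise was used only in Section~\ref{sec:convex}. Whenever the conclusion of Theorem~\ref{thm:gauss} holds for a pair $(k,\eps)$, the last proof shows that the conclusion of Theorem~\ref{thm:main} holds for that pair too.

\begin{open}
Give an interpolation argument, like that of Section~\ref{sec:convex}, which covers every $\eps$ once $k$ is large enough.
\end{open}

\begin{open}
Can one take $n_0=1$ in Theorem~\ref{thm:main} when $n$ is odd?
\end{open}

\begin{open}
Decide Conjecture~O when $k\rho$ is bounded. As $\rho\to0$ with $k\rho\to\lambda$, this becomes the problem of maximizing $\sum_i\log\cosh(\lambda\hat f(i))$ over balanced $f:\fits^n\to\fits$.
\end{open}

\end{document}
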